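\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,esint,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ls}{\lesssim}
\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ue}{\underline{e}}
\newcommand{\ub}{\underline{b}}
\newcommand{\step}[1]{\smallskip\noindent\emph{Step #1.}}
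\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}

\title{Sharp relaxation rates in degenerate random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the random conductance model on $\Z^d$, $d\ge2$, with bounded independent conductances whose law may depend on the direction of the edge and may be arbitrarily degenerate near zero. For each $p\in(1,\infty)$, we show that the relaxation in $L^p$ of the environment seen by the particle is governed by the diffusive rate and by the probability that a single site is a trap. This gives a necessary and sufficient condition for every polynomial rate of decay. In particular, it removes the loss in the exponent and the restriction $d\ge3$ from a theorem of Giunti and Mourrat. We also bound all moments of the corrector, without any moment condition on the inverse conductances.
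\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the operator
\begin{equation}\label{e.L}
Lu(x)=\nabla^*a\nabla u(x):=\sum_{y\sim x}a((x,y))\,(u(x)-u(y))
\end{equation}
on $\Z^d$, $d\ge2$. The conductances $a(e)\in[0,1]$ are independent, parallel edges carry the same law, and none of these laws is concentrated at $0$. Let $u_t$ be the evolution of a bounded, local and centered function $g$ under the semigroup of the environment seen from the walk generated by $-L$. For uniformly elliptic conductances, Gloria, Neukamm and Otto \cite{GNO} bounded the $L^p$ norms of $u_t$ by $t^{-\frac d4}$, and by $t^{-\frac d4-\frac12}$ when $g$ is the divergence of a local function. Small conductances create traps that slow the decay down. The simplest trap is a single site, and its probability is
\begin{equation}\label{e.theta}
\theta(t):=\P\big[a(e)\le t^{-1}\text{ for every edge }e\ni0\big]\qquad(t>0).
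\end{equation}

Giunti and Mourrat \cite{GM} treated the case where $d\ge3$ and $\theta$ decays faster than every power of $t$. They obtained the rate $t^{-\frac d4}$ in all $L^p$ spaces at once, and showed that their hypothesis is necessary for this. For data in divergence form they obtained $t^{-\frac d4-\frac12+\eps}$ for every $\eps>0$. Andres and Neukamm \cite{AN} reached the latter exponent for correlated and unbounded conductances, again for $d\ge3$, when $a$ and $a^{-1}$ have sufficiently many moments. Conductances that are bounded below but not above are studied in \cite{M,BM}. To our knowledge, these are the best available estimates on $u_t$ in degenerate environments. They leave open whether $\eps$ can be removed, what happens for $d=2$, and which condition on the law is required for a given $p$.

We answer these three questions in the setting of \cite{GM}. For all $d\ge2$ and $p\in(1,\infty)$, and up to a regularization of $\theta$, the rates of decay in $L^p$ are
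\[
t^{-\frac d4}+\theta(t)^{\frac1p}\qquad\text{and}\qquad t^{-\frac d4-\frac12}+\theta(t)^{\frac1p}.
\]

As in \cite{GNO,GM}, we resample one conductance at a time. However, we replace the semigroup by a high power of the resolvent. Then only elliptic estimates are needed, and these turn out to be insensitive to traps. The main one is a Lipschitz estimate for harmonic functions, with all moments finite. We derive it from a first-moment bound, in the spirit of \cite{DD,BDKY}, which we upgrade by concentration, an idea used by Marahrens and Otto \cite{MaO} for uniformly elliptic Green functions. On percolation clusters, large-scale Lipschitz estimates were proved by a different method in \cite{AD}. The splitting of $\Z^d$ into a cluster of strong edges and its holes goes back to \cite{Ma,BP}, and functions are extended into the holes much as in \cite{AD}. For the effect of traps on the heat kernel, see \cite{FM,BBHK,BKM}.

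\subsection{Notation and main result}

Let $\B$ be the set of nearest-neighbor edges. The endpoints $\ue,\overline e$ of an edge are ordered so that $\overline e-\ue$ is one of the basis vectors $e_1,\dots,e_d$, and $e_i$ also stands for the edge $(0,e_i)$. We write $\tau_x$ for the translations of $\Omega=[0,1]^\B$, $\langle\cdot\rangle$ for the expectation and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. For $g:\Omega\to\R$ and $f:\Omega\to\R^d$, let
\[
D_ig=g\circ\tau_{e_i}-g,\qquad D^*f=\sum_{i}(f_i\circ\tau_{-e_i}-f_i),\qquad \cL g=D^*aDg,
\]
where $(aDg)_i=a(e_i)D_ig$. We set $P_t=e^{-t\cL}$ and $u_t=P_tg$. The stationary extension $\bar g(x)=g(\tau_xa)$ satisfies $\overline{\cL g}=L\bar g$. Following \cite{GM}, a function of $N$ conductances is called local with support of size $N$. Given $p$, define
\[
\Theta_\beta(t):=\sup_{1\le s\le t}\Big(\frac st\Big)^{\beta}\theta(s)^{\frac1p}.
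\]
Since $\theta(1)=1$, we have $t^{-\beta}\le\Theta_\beta(t)\le1$. The constants $c$, $C$ and those implicit in $\ls$ and $\asymp$ depend only on $d$, on the laws of the conductances, and on the exponents involved.

\begin{thm}\label{t.main}
Let $d\ge2$ and $p\in(1,\infty)$. The following estimates hold for all $t\ge1$.
\begin{itemize}
\item[(a)] Let $\beta\ge\frac d4$. If $g$ is bounded, centered and local with support of size $N$, then
\[
\|u_t\|_p\le CN\|g\|_\infty\big(t^{-\frac d4}+\Theta_\beta(t)\big).
\]
\item[(b)] If $g=D^*f$, where $f$ is bounded and local with support of size $N$, then
\[
\|u_t\|_p\le CN\|f\|_\infty\,\Theta_{\frac d4+\frac12}(t).
\]
\end{itemize}
\end{thm}

Under the hypothesis of \cite{GM}, we have $\Theta_\beta(t)\ls t^{-\beta}$ for all $p$ and $\beta$. Theorem~\ref{t.main} thus contains \cite[Theorem~1.1]{GM}, with $\eps=0$ and with $d=2$ allowed.

\subsection{Consequences of the main result}

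Let $\Phi_0(t)$ be the supremum of $\|u_t\|_p$ over the data in (a) with $N=1$ and $\|g\|_\infty\le1$. Let $\Phi_1(t)$ be the supremum over the data in (b) with $N=1$ and $\|f\|_\infty\le1$. Theorem~\ref{t.main} and Proposition~\ref{p.lower} below give at once the following.

\begin{cor}\label{c.sharp}
Assume that the environment is not deterministic. Let $j\in\{0,1\}$ and $\alpha=\frac d4+\frac j2$.
\begin{itemize}
\item[(i)] For $t\ge1$, we have $\sup_{1\le s\le t}s^\alpha\Phi_j(s)\asymp\sup_{1\le s\le t}s^\alpha\theta(s)^{1/p}$.
\item[(ii)] $\Phi_j(t)=O(t^{-\kappa})$ if and only if $\kappa\le\alpha$ and $\theta(t)=O(t^{-\kappa p})$.
\item[(iii)] If $\theta(2t)\ge c\,\theta(t)$ for all $t$, then $\Phi_0(t)\asymp t^{-d/4}+\theta(t)^{1/p}$.
\end{itemize}
\end{cor}

For example, for i.i.d.\ conductances with $\P[a(e)\le s]\asymp s^\gamma$ as $s\to0$, we find
\[
\Phi_j(t)\asymp t^{-\min\left(\frac d4+\frac j2,\ \frac{2d\gamma}p\right)}.
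\]
For $p=2$ and $j=0$, the transition occurs at $\gamma=\frac14$, which is also the critical exponent in the local limit theorem of \cite{BKM} for this walk.

The same tools show that the corrector does not feel the traps.

\begin{thm}\label{t.corr}
Assume that $\P[a(e_j)=0]=0$ for at least one $j$. Fix $i$, and for $\lambda\in(0,1]$ let $\phi_\lambda$ solve $\lambda\phi_\lambda+\cL\phi_\lambda=-D^*(ae_i)$. For every $q<\infty$,
\[
\|\phi_\lambda\|_q\ls\begin{cases}\log^{1/2}(2/\lambda)&\text{if }d=2,\\ 1&\text{if }d\ge3.\end{cases}
\]
If $d\ge3$, the equation $\cL\phi=-D^*(ae_i)$ has a solution in $\bigcap_{q<\infty}L^q(\Omega)$.
\end{thm}

Corrector bounds were obtained in \cite{LNO} when the conductances in one direction are bounded below, in \cite{Da} on percolation clusters, and in \cite{GM,AN} under the moment conditions recalled above. Most recently, Gloria and Qi \cite{GQ} proved that for i.i.d., possibly unbounded conductances with $\langle a^\gamma+a^{-\gamma}\rangle<\infty$ and $\gamma$ large, the corrector has moments of order proportional to $\gamma$. For bounded conductances, Theorem~\ref{t.corr} gives all moments with no such condition.

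\subsection{On the optimality of the estimates}

\begin{prop}\label{p.lower}
If the environment is not deterministic, then for $j\in\{0,1\}$ and $t\ge1$,
\[
\Phi_j(t)\gtrsim t^{-\frac d4-\frac j2}+\theta(t)^{\frac1p}.
\]
\end{prop}

\begin{proof}
Let $\psi$ be a centered, non-zero function of one conductance with $|\psi|\le1$, and let $p_t(x)$ be the heat kernel started at $0$. The data $g=\psi\circ\tau_z$ and $f=(\psi\circ\tau_z)e_i$ give, respectively,
\[
u_t=\sum_xp_t(x)\bar\psi(x+z),\qquad u_t=\sum_x\big(p_t(x+e_i)-p_t(x)\big)\bar\psi(x+z).
\]
Killing the walk outside a large box changes $p_t$ by an amount that is small in $\ell^1$, uniformly in $a$. For $|z|$ large, the killed kernel is independent of the i.i.d.\ variables $\bar\psi(x+z)$ that it multiplies. The Marcinkiewicz--Zygmund inequality therefore gives
\[
\Phi_j(t)\gtrsim\big\|\,\|\nabla^jp_t\|_{\ell^2}\big\|_p .
\]
On the event in \eqref{e.theta} we have $p_t(0)\ge e^{-2d}$. As $\sum_xp_t(x)=1$, the kernel falls below half this value within a bounded distance. Hence $\|\nabla^jp_t\|_{\ell^2}\gtrsim1$ on this event, and $\Phi_j(t)\gtrsim\theta(t)^{1/p}$.

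By Jensen's inequality, also $\Phi_j(t)\gtrsim\|\nabla^j\langle p_t\rangle\|_{\ell^2}$. The Fourier transform of $\langle p_t\rangle$ at $\zeta$ is $\langle\exp(-tD_\zeta^*aD_\zeta)1\rangle$, where $D_{\zeta,l}h=e^{\mathrm i\zeta_l}h\circ\tau_{e_l}-h$. By the spectral theorem and Jensen's inequality, it is at least $\exp(-t\sum_l\zeta_l^2)$. Plancherel's identity now yields $\Phi_j(t)\gtrsim t^{-d/4-j/2}$.
\end{proof}

The trap term is also visible on a fixed datum, as in \cite[Section~1.3]{GM}. Indeed, $|u_t-g|\le2t\|g\|_\infty\sum_{e\ni0}a(e)$. So if $g\ne0$ does not depend on the edges at the origin, then $\|u_t\|_p\ge c_g\theta(Ct)^{1/p}$.

For irregular $\theta$, our upper and lower bounds match only in the sense of Corollary~\ref{c.sharp}(i) and (ii). Some regularization is unavoidable, since $\theta$ may drop abruptly while the proof above also gives $\Phi_j(t)\gtrsim\theta(t/2)^{1/p}$. We do not treat the endpoint $p=1$.

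\subsection{Organisation of the paper}

Note that $\theta(t)\to\prod_i\P[a(e_i)=0]^2$ as $t\to\infty$. If this limit is positive, Theorem~\ref{t.main} follows from $\|u_t\|_\infty\le\|g\|_\infty$. We therefore assume from now on that $a(e_1)>0$ almost surely. Section~\ref{s.green} contains the elliptic estimates. Theorems~\ref{t.main} and~\ref{t.corr} are proved in Sections~\ref{s.main} and~\ref{s.corr}. A percolation lemma is proved in the appendix.

\section{Green function bounds}\label{s.green}

Let $|x|$ be the sup norm, $Q_r(x)=\{y\in\Z^d:|y-x|\le r\}$ and $Q_r=Q_r(0)$. We write $\partial A$ for the outer vertex boundary of $A$, $e\subset A$ if both endpoints of $e$ are in $A$, and $(\cdot,\cdot)$ for the pairing of $\ell^2(\Z^d)$. Set
\[
\nabla u(e)=u(\overline e)-u(\ue),\qquad\cE_A(u)=\sum_{e\subset A}a(e)|\nabla u(e)|^2,\qquad\cE=\cE_{\Z^d}.
\]
A function is subharmonic where $Lu\le0$. Since all edges parallel to $e_1$ have positive conductance, the maximum principle holds in every finite set $A$. We denote by $G_A$ the Dirichlet Green operator of $A$, with its kernel extended by zero.

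Let $\tilde a$ be an independent copy of $a$, and let $a^e$ be the environment $a$ with $a(e)$ replaced by $\tilde a(e)$. A family of random variables is \emph{tame} if it is bounded in every $L^q$, $q<\infty$, uniformly in all its parameters. The letter $\X$ denotes a non-negative tame variable, which may change at each occurrence and may depend on summation indices.

\begin{lem}\label{l.perc}
There exists $\eta>0$ such that the edges with $a(e)\ge\eta$, called \emph{open}, almost surely have a unique infinite cluster $\cC$. Call \emph{holes} the connected components of $\Z^d\setminus\cC$. There are stationary fields $\xi$ and $r_*$, with $\xi(x)$ a power of two, such that:
\begin{itemize}
\item[(i)] A hole meeting $Q_1(x)$ lies, with its boundary, in $Q_{\xi(x)}(x)$. If $n\ge\xi(x)$ is a power of two, any two points of $\cC\cap Q_n(x)$ are joined by an open path in $Q_{3n}(x)$.
\item[(ii)] For every set $B$ of at most $2d$ edges, $\P[\xi(x)\ge n\mid(a(e))_{e\in B}]\le Ce^{-cn}$.
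\item[(iii)] The field $r_*$ is tame, and for $r\ge r_*(x)$,
\[
\fint_{Q_r(x)}\xi^{2d(d+1)}\le C,\qquad\max_{Q_r(x)}\xi\le r^{1/4}.
\]
\end{itemize}
\end{lem}

We write $r_*=r_*(0)$, which we may assume to be larger than any given constant, and $\Xi_r=\max_{Q_r}\xi$. By (ii), $\|\Xi_r\|_q\ls r^\eps$ for all $q$ and $\eps>0$.

The two results of this section are the following. Call $h$ \emph{admissible for} $Q_R(x)$ if it is harmonic in $Q_{R-1}(x)$ and $0\le h\le1$ on $Q_R(x)$. For $1\le\ell\le R$, let $\omega_x(\ell,R)$ be the maximum of $\osc_{Q_\ell(x)}h$ over such $h$. Set $\omega_x(\ell,R)=1$ for $\ell>R$, and $\omega=\omega_0$. This quantity is non-decreasing in $\ell$, non-increasing in $R$, and
\begin{equation}\label{e.submult}
\omega(\ell,R)\le\omega(\ell,s)\,\omega(s,R)\qquad(\ell\le s\le R).
\end{equation}

\begin{lem}\label{l.lip}
For every $q<\infty$ and $R\ge1$, we have $\|\omega(1,R)\|_q\ls R^{-1}$.
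\end{lem}

For $\lambda\in(0,1]$, let $T=\lambda^{-1/2}$ and $\cR=\lambda(\lambda+L)^{-1}$. This operator has a symmetric Markov kernel $\cR(x,y)$. Define
\[
k(x)=T^{-1}(1+|x|)^{1-d}\Big(1+\frac{|x|}T\Big)^{-3},\qquad m(x)=(1+|x|)^{-2d-3}.
\]
Direct computation gives
\begin{equation}\label{e.km}
m*m\ls m,\quad m*k\ls k,\quad m\le Tk,\quad\|k\|_{\ell^s}\ls\lambda^{\frac d2(1-\frac1s)}\ \text{ for }1\le s<\tfrac d{d-1}.
\end{equation}

\begin{lem}\label{l.green}
For all $x,y\in\Z^d$, $b\in\B$ and $\lambda\in(0,1]$,
\[
\1_{x\in\cC}\,\cR(x,y)\le\X k(x-y),\qquad\1_{b\subset\cC}\,|\nabla\cR(b,y)|\le\X\sqrt\lambda\,k(\ub-y).
\]
\end{lem}

We begin with functional inequalities. We say that $\hat u$ \emph{interpolates} $u$ on $A$ if $\hat u=u$ on $\cC$ and $\min_{\partial U}u\le\hat u\le\max_{\partial U}u$ on each hole $U$ meeting $A$. One example is the function $\tilde u$ equal to $u$ on $\cC$ and to $\max_{\partial U}u$ on each hole $U$. If $h$ is harmonic in the holes meeting $A$, then every monotone function of $h$ interpolates itself on $A$.

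Given $u$, let $\varphi(x)^2=\xi(x)^{-d-1}\cE_{Q_{3\xi(x)}(x)}(u)$. If $\hat u$ interpolates $u$ on the endpoints of $e$, then
\begin{equation}\label{e.path}
|\nabla\hat u(e)|\ls\xi(\ue)^{d+1}\varphi(\ue),\qquad\text{while}\qquad\sum_{x\in A}\varphi(x)^2\ls\cE_{A^+}(u),
\end{equation}
where $A^+=\bigcup_{x\in A}Q_{3\xi(x)}(x)$. The first bound follows from Lemma~\ref{l.perc}(i) by summing along an open path. The second holds because $\xi(x)^{-d-1}\ls(1+|x-y|)^{-d-1}$ for $y\in Q_{3\xi(x)}(x)$.

\begin{lem}\label{l.sob}
Let $\chi=\frac d{d-1}$, $r\ge1$, and let $\hat u$ interpolate $u$ on $Q_r$. Then
\begin{equation}\label{e.osc}
\osc_{Q_r}\hat u\ls\Xi_r^{d+1}\log^{\frac12}(2r)\,\cE(u)^{\frac12}.
\end{equation}
If $r\ge r_*$, then
\begin{gather}
\Big(\fint_{Q_r}\Big|\hat u-\fint_{Q_r}\hat u\Big|^{2\chi}\Big)^{\frac1{2\chi}}\ls r^{1-\frac d2}\,\cE_{Q_{r+\sqrt r}}(u)^{\frac12},\label{e.sob}\\
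\fint_{Q_r}\tilde u\ls\Big(\fint_{Q_{r+\sqrt r}}u^2\1_\cC\Big)^{\frac12}\qquad\text{if }u\ge0.\label{e.tilde}
\end{gather}
\end{lem}

\begin{proof}
With unit conductances, the effective resistance between two points of $Q_r$ is at most $C\log(2r)$, because $d\ge2$. With \eqref{e.path}, this gives \eqref{e.osc}. For \eqref{e.sob}, apply the Sobolev--Poincar\'e inequality on $Q_r$ with gradient exponent $\frac{2d}{d+1}$. Then use \eqref{e.path}, H\"older's inequality with $\frac{d+1}{2d}=\frac1{2d}+\frac12$, and Lemma~\ref{l.perc}(iii). Finally, $\tilde u(x)^2\le\sum_{\cC\cap Q_{\xi(x)}(x)}u^2=:\xi(x)^{d+1}\psi(x)$, and $\psi$ is summed in the same way as $\varphi^2$. The Cauchy--Schwarz inequality gives \eqref{e.tilde}.
\end{proof}

We will use the identity
\begin{equation}\label{e.ident}
(Lu,\zeta^2u)=\cE(\zeta u)-\sum_ea(e)u(\ue)u(\overline e)|\nabla\zeta(e)|^2.
\end{equation}
It yields Caccioppoli's inequality $\cE_{Q_s}(u)\ls(s'-s)^{-2}\sum_{Q_{s'}}u^2$, for $s'\ge s+2$ and $u\ge0$ subharmonic in $Q_{s'}$.

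\begin{lem}\label{l.moser}
Let $r\ge r_*$.
\begin{itemize}
\item[(i)] If $u\ge0$ is subharmonic in $Q_{2r}$, then $\max_{Q_r}u\ls\fint_{Q_{2r}}u\1_\cC$.
\item[(ii)] We have $\omega(r,4r)\le1-c$.
\item[(iii)] For every $y$, we have $\sum_{x\in\cC}G_{Q_r}(x,y)\ls r^2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We use Moser's iteration. Write $[u]_{l,s}=(\fint_{Q_s}u^l)^{1/l}$. Let $r\le s<s'\le2r$ with $s'-s\ge4\sqrt r$. The maximum principle gives $u\le\tilde u$ on $Q_s$. By \eqref{e.sob}, \eqref{e.tilde} and Caccioppoli's inequality,
\[
[u]_{2\chi,s}\ls\frac r{s'-s}\,[u]_{2,s'}.
\]
Now let $s'-s\ge r^{3/4}$. Apply this bound to the subharmonic functions $u^{\chi^j}$, with radii $s+2^{-j}(s'-s)$, until $\chi^j\ge\log r$. This takes $O(\log\log r)$ steps, so all gaps exceed $4\sqrt r$. The last norm controls the maximum, whence
\[
\max_{Q_s}u\ls\Big(\frac r{s'-s}\Big)^C[u]_{2,s'}.
\]
Let $I=\fint_{Q_{2r}}u\1_\cC$, and let $M_j$ be the maximum of $u$ on the box of radius $(2-2^{-j})r$. The last display and \eqref{e.tilde}, applied to $u^2$, give $M_j\le C^{j+1}M_{j+1}^{3/4}I^{1/4}$ as long as $2^{-j}r\ge4r^{3/4}$. In this range, also $M_j\ls r^dI$ by the maximum principle. Iterating until $(4/3)^j\ge\log r$ gives $M_0\ls I$.

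(ii) Let $h$ be admissible for $Q_{4r}$. Replacing $h$ by $1-h$ if necessary, we may assume that $h\ge\frac12$ on half of $Q_{2r}$. Let $w=2h+\eps$ with $\eps>0$, and let $\zeta$ be a cutoff for $Q_{3r}$ in $Q_{4r-1}$. The equation $(Lw,\zeta^2/w)=0$ can be written as
\[
\sum_{e=(x,y)}a(e)\Big(\zeta(y)\sqrt{\tfrac{w(x)}{w(y)}}-\zeta(x)\sqrt{\tfrac{w(y)}{w(x)}}\Big)^2=\cE(\zeta).
\]
Hence $\cE_{Q_{3r}}(\log w)\ls r^{d-2}$. The function $v=(-\log w)_+$ is convex and monotone as a function of $h$, and it vanishes on half of $Q_{2r}$. So \eqref{e.sob} gives $\fint_{Q_{2r}}v\ls1$, and (i) gives $v\ls1$ on $Q_r$. Letting $\eps\to0$, we get $h\ge c$ on $Q_r$.

(iii) Let $w=G_{Q_r}(\cdot,y)$ and $s>0$. Then $\cE(w\wedge s)\le(Lw,w\wedge s)\le s$, and $\widetilde{w\wedge s}$ vanishes outside $Q_{3r/2}$. By \eqref{e.sob} on $Q_{2r}$,
\[
\big|\{x\in\cC:w(x)\ge s\}\big|\ls r^d\min\big(1,(r^{2-d}/s)^\chi\big).
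\]
Integrate in $s$, using $\chi>1$.
\end{proof}

By (ii) and \eqref{e.submult}, there exists $\delta\in(0,\frac14)$ such that
\begin{equation}\label{e.holder}
\omega_x(\ell,R)\ls r_*(x)\,(\ell/R)^\delta\qquad(\ell,R\ge1).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{l.lip}]
\step1 We show that there are constants $C_0,\ell_1$ such that
\begin{equation}\label{e.median}
\P\big[\omega(\ell,R)\le C_0\ell/R\big]\ge\tfrac12\qquad(\ell_1\le\ell\le R/100).
\end{equation}
Let $\Lambda(e)\le1$ be the supremum of $a(e)|\nabla h(e)|^2$ over all $h$ admissible for $Q_{R/2}(\ue)$. Let $H(x,z)$, $z\in\partial Q_{R/4}$, be the Poisson kernel of $Q_{R/4}$. For $e\subset Q_{R/32}$, we have $\Lambda(e)^{1/2}\le\sum_za(e)^{1/2}|\nabla H(e,z)|$. If $r_*\le R/16$, then Minkowski's inequality, Caccioppoli's inequality and Lemma~\ref{l.moser}(i) give
\[
\Big(\sum_{e\subset Q_{R/32}}\Lambda(e)\Big)^{\frac12}\ls R^{\frac d2-1}\sum_z\max_{Q_{R/16}}H(\cdot,z)\ls R^{\frac d2-1}\fint_{Q_{R/8}}\sum_zH(\cdot,z)=R^{\frac d2-1}.
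\]
As $\Lambda$ is stationary and $r_*$ is tame, it follows that $\langle\Lambda(e)\rangle\ls R^{-2}$. Next, if $r_*\le\ell$, then Lemma~\ref{l.moser}(i) applied to $|h-\fint_{Q_{2\ell}}h|$ and \eqref{e.sob} give $\omega(\ell,R)^2\ls\ell^{2-d}\sum_{e\subset Q_{3\ell}}\Lambda(e)$. Markov's inequality yields \eqref{e.median}.

\step2 We show that for $q\ge16d/\delta$ and $\ell_1\le\ell\le R/100$,
\begin{multline}\label{e.conc}
\big\|(\omega(\ell,2R)-C_0\ell/R)_+\big\|_q\\
\ls\ell^{\frac\delta8}\|\omega(1,R/2)\|_{2q}+R^{-\frac{3\delta}4}\big(\|\omega(\ell,R/32)\|_{2q}+R^{-2}\big).
\end{multline}
Let $F$ be the average of $\omega(\ell,\varrho)$ over the integers $\varrho\in[R+1,2R]$, so that $\omega(\ell,2R)\le F\le\omega(\ell,R)$. This averaging will control the edges near the boundary. A superscript $b$ refers to the environment $a^b$. Set $V^2=\sum_b(F-F^b)_+^2$. By \cite[Theorem~2]{BBLM}, every function $F$ of finitely many independent variables satisfies $\|(F-\langle F\rangle)_+\|_q\ls\|V\|_q$ for $q\ge2$. By the Efron--Stein inequality, $\langle F\rangle$ is within $\|V\|_2$ of any median of $F$. In view of \eqref{e.median}, it suffices to bound $\|V\|_q$ by the right side of \eqref{e.conc}. Since $V^2\ls R^d$ and $\P[\Xi_\ell>R/8]\ls e^{-cR}$, we may work on the event $\Xi_\ell\le R/8$.

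Fix $\varrho$ and let $A=Q_{\varrho-1}$. Choose $h$ admissible for $Q_\varrho$ and $x,y\in Q_\ell$ such that $\omega(\ell,\varrho)=h(x)-h(y)$. Let $h^b$ be $a^b$-harmonic in $A$ and equal to $h$ outside $A$. Let $\nu_x$ be the hitting distribution of $\cC$ for the walk started at $x$, and set
\[
\nu=\nu_x-\nu_y,\qquad w=G_A\nu,\qquad B_b=(\nu,h^b)-h^b(x)+h^b(y).
\]
We have $h(x)-h(y)=(\nu,h)$, and $L(h-h^b)=(L^b-L)h^b$ in $A$. Therefore
\begin{equation}\label{e.sens}
\omega(\ell,\varrho)-\omega^b(\ell,\varrho)\le(\nu,h-h^b)+B_b\le|\nabla w(b)|\,|\nabla h^b(b)|+|B_b|.
\end{equation}

We first estimate $\nabla w$. For $s=2^n\ell$ with $n\ge3$ and $s\le4R$, let $\B_s$ be the set of edges with $\ub\in Q_s\setminus Q_{s/2}$, or with $\ub\in Q_s$ when $s=8\ell$. We claim that
\begin{equation}\label{e.w}
\Big(\sum_{b\in\B_s}|\nabla w(b)|^2\Big)^{\frac12}\ls K_s\big(\omega(\ell,s/8)+s^{-2}\big),\qquad K_s:=\Xi_s^{2d+4}\log(2s).
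\end{equation}
In a hole $U$, the function $w$ is harmonic on $U\cap A$ and vanishes on $U\setminus A$. Moreover, if $U\not\subset A$ then $\partial U\not\subset A$. Hence $w$ interpolates itself on $\Z^d$. From $\cE(w)=(\nu,w)=w(x)-w(y)$ and \eqref{e.osc}, we get $\cE(w)^{1/2}\ls\Xi_\ell^{d+1}\log^{1/2}(2\ell)$. With \eqref{e.path}, this proves \eqref{e.w} if $s=8\ell$ or $\Xi_s>s/16$.

In the other cases, \eqref{e.path} bounds the left side of \eqref{e.w} by $C\Xi_s^{d+1}\cE_{Q_{s/4}^c}(w)^{1/2}$. By duality, $\cE_{Q_{s/4}^c}(w)^{1/2}=(\nu,v)$ with $v=G_A\nabla^*(\sqrt a\,\psi)$, for some $\psi$ of $\ell^2$ norm at most one that is supported on the edges of $Q_{s/4}^c$. The function $v$ is harmonic in $Q_{s/4}$ and satisfies $\cE(v)\le1$. Thus $(\nu,v)=v(x)-v(y)\le\omega(\ell,s/8)\osc_{Q_{s/8}}v$, and \eqref{e.osc} gives \eqref{e.w}.

We now bound the contributions of \eqref{e.sens} to $V$. Let
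\[
W=\max_{b\subset Q_{R/3},\ z\in Q_{R/3}}\Big(1+\frac{|\ub|+|z|}\ell\Big)^{-\frac\delta2}\omega_z^b(1,R/2).
\]
Each $a^b$ has the law of $a$. Bounding the maximum of the $2q$-th powers by their sum, we get $\|W\|_{2q}\ls\ell^{d/q}\|\omega(1,R/2)\|_{2q}$.

The term $B_b$ vanishes unless $b$ has an endpoint in a hole containing $x$ or $y$. It is bounded by the oscillations of $h^b$ over these holes and their boundaries. Hence $(\sum_bB_b^2)^{1/2}\ls\Xi_\ell^{2d+1}W$. For $b\in\B_s$ with $s\le R/4$, we have $|\nabla h^b(b)|\ls(s/\ell)^{\delta/2}W$. By \eqref{e.w} and \eqref{e.holder}, these two parts contribute to $V$ at most
\[
Cr_*W\sum_s(\ell/s)^{\delta/2}K_s.
\]
The $L^q$ norm of this quantity is at most $C\ell^{\delta/8}\|\omega(1,R/2)\|_{2q}$.

There remain at most five scales $s>R/4$. If $\nabla w(b)\ne0$, then $b\subset Q_\varrho$, and \eqref{e.holder} gives $|\nabla h^b(b)|\ls r_*^b(\ub)(1+\varrho-|\ub|)^{-\delta}$. For fixed $b$, the average over $\varrho$ of the square of this bound is at most $Cr_*^b(\ub)^2R^{-2\delta}$. Apply the Cauchy--Schwarz inequality in $\varrho$, sum over $b$ and use \eqref{e.w}. These scales then contribute at most
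\[
CR^{-\delta}K_{4R}\big(\omega(\ell,R/32)+R^{-2}\big)\max_{b\subset Q_{2R}}r_*^b(\ub).
\]
H\"older's inequality completes the proof of \eqref{e.conc}.

\step3 By \eqref{e.holder}, the right side of \eqref{e.conc} is at most $CR^{-3\delta/4}$. Hence $\|\omega(R^{1-\delta/2},R)\|_q\ls R^{-\delta/2}$ for all $q$ and $R\ge1$. Finitely many applications of \eqref{e.submult} and H\"older's inequality give $\|\omega(1,R)\|_q\ls R^{-1+\eps}$ for every $\eps>0$. Since $\omega(\ell,R)\ls\ell\max_{z\in Q_\ell}\omega_z(1,R/2)$ for $\ell\le R/2$, and $q$ is arbitrary, we deduce that
\begin{equation}\label{e.almost}
\|\omega(\ell,R)\|_q\ls\ell R^{-1+\eps}\qquad(\ell,R\ge1).
\end{equation}

\step4 Fix $q\ge16d/\delta$ and $R_0\ge1$. Let $\cN=\sup_{1\le R\le R_0}R\|\omega(1,R)\|_{2q}$, which lies in $[1,R_0]$. Take $R\le R_0$ and $\ell\ge\max(\ell_1,\cN^2)$. If $\ell\le R/200$, then \eqref{e.conc} and \eqref{e.almost} give
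\[
\big\|(R\,\omega(\ell,R)-2C_0\ell)_+\big\|_q\ls\ell^{\frac\delta8}\cN+\ell^{1-\frac\delta2}\ls\ell^{1-\frac\delta2},
\]
so that $\P[R\,\omega(\ell,R)>3C_0\ell]\ls\ell^{-q\delta/2}$. By \eqref{e.almost}, the same bound holds for $\P[\ell\,\omega(1,\ell)>\ell^{\delta/8}]$. Thus, by \eqref{e.submult},
\[
\P\big[R\,\omega(1,R)>3C_0\ell^{\delta/8}\big]\ls\ell^{-q\delta/2}.
\]
For $\ell>R/200$, this follows directly from \eqref{e.almost}. We have shown that $\P[R\,\omega(1,R)>s]\ls s^{-4q}$ for all $s\ge C\cN^{\delta/4}$. Hence $\cN\ls\cN^{\delta/4}$, and $\cN\ls1$ uniformly in $R_0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.green}]
We start with a crude bound. Let $\psi$ be supported in a set $A$. Apply \eqref{e.ident} to $\cR\psi$, with $\zeta$ a truncation of $\exp(c\operatorname{dist}(\cdot,A)/T)$ and $c$ small. This gives $\|\zeta\cR\psi\|_{\ell^2}\le2\|\psi\|_{\ell^2}$. If $r:=|x-y|/8\ge r_*(x)\vee r_*(y)$, then Lemma~\ref{l.moser}(i) in each variable yields
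\[
\cR(x,y)\ls r^{-2d}\big(\1_{Q_{2r}(x)},\cR\1_{Q_{2r}(y)}\big)\ls r^{-d}e^{-cr/T}.
\]
Since $\cR(x,y)\le1$ and $r_*$ is tame, we obtain
\begin{equation}\label{e.crude}
\|\cR(x,y)\|_q\ls(1+|x-y|)^{-d}\big(1+|x-y|/T\big)^{-2}.
\end{equation}

By stationarity, we may take $x=\ub=0$. Let $u=\cR(\cdot,y)$, let $S$ be the power of two in $[T,2T)$, and for powers of two $s\le S$ set
\[
J=\fint_{Q_S}u,\qquad J_s=s^{2-d}\sum_{Q_s}|Lu|.
\]
We claim that
\begin{equation}\label{e.potential}
T^{-1}\1_{0\in\cC}\,u(0)+\1_{b\subset\cC}|\nabla u(b)|\le\X\frac JS+\sum_{s\le S}\X\frac{J_s}s.
\end{equation}
Let $s_0$ be the smallest power of two above $8r_*$. If $S<s_0$, the claim follows from $u\ls S^dJ$ on $Q_1$. Otherwise, let $w_s=G_{Q_s}Lu$ and write
\[
u=(u-w_S)+\sum_{s_0<s\le S}(w_s-w_{s/2})+w_{s_0}.
\]
The function $w_s-w_{s/2}$ is harmonic in $Q_{s/2}$. By Lemma~\ref{l.moser}(i) and (iii), it is bounded by $CJ_s$ on $Q_{s/8}$. Its gradient at $b$ is therefore at most $C\omega(1,s/8)J_s$, which is at most $\X J_s/s$ by Lemma~\ref{l.lip}. The same argument applies to $u-w_S$, with $J+J_S$ in place of $J_s$. Finally, $|w_{s_0}|\ls s_0^dJ_{s_0}$ on $\cC$ by Lemma~\ref{l.moser}(iii). This proves \eqref{e.potential}.

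Note that $|Lu|\le\lambda(\1_{\{y\}}+u)$ and $\sum u=1$. Suppose first that $|y|\le4T$. Then $J\ls T^{-d}$ and $J_s\le2\lambda s^{2-d}$, while \eqref{e.crude} gives $\|J_s\|_q\ls\lambda s^2(1+|y|)^{-d}$ for $s<|y|/2$. If instead $|y|>4T$, then \eqref{e.crude} gives $\|J\|_q\ls k(y)$ and $\|J_s\|_q\ls\lambda s^2k(y)$. In both cases the right side of \eqref{e.potential} is at most $\X k(y)/T$.
\end{proof}

\section{Proof of Theorem \ref{t.main}}\label{s.main}

We need three preliminary lemmas. The first is a variant of the Efron--Stein inequality.

\begin{lem}\label{l.ES}
Let $q\in(1,\infty)$ and $F\in L^q(\Omega)$. If $|F(a^e)-F(a)|\le A_e+B_e$ for every $e$, then
\[
\|F-\langle F\rangle\|_q\ls\Big(\sum_e\|A_e\|_{q\vee2}^2\Big)^{\frac12}+\Big(\sum_e\|B_e\|_q^{q\wedge2}\Big)^{\frac1{q\wedge2}}.
\]
\end{lem}

\begin{proof}
Reveal the edges one by one. The martingale increment of $F$ at $e$ is a conditional expectation of $F(a)-F(a^e)$. It is thus bounded by $A_e'+B_e'$, where $A_e'$ and $B_e'$ are conditional expectations of $A_e$ and $B_e$. Apply Burkholder's inequality. For $q\ge2$, conclude by the triangle inequality in $L^{q/2}$. For $q<2$, estimate $(\sum A_e'^2)^{1/2}$ in $L^2$, and use $(\sum B_e'^2)^{1/2}\le(\sum B_e'^q)^{1/q}$.
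\end{proof}

The second lemma measures the depth of the holes. Let $t=1/\lambda$. For each direction, take the second smallest conductance among the edges of $Q_{\xi(x)}(x)$ in that direction. Let $\mu(x)>0$ be the largest of these $d$ numbers, and set $\rho(x)=\min(1,\lambda/\mu(x))$.

\begin{lem}\label{l.trap}
If $U$ is a hole meeting $Q_1(x)$, then $G_U1\le|U|^2/\mu(x)$. The same bound holds if $G_U$ is computed with any conductances $a'\ge a$. Moreover, for all $A\ge0$ and $q\ge1$,
\begin{equation}\label{e.trap}
\big\langle(\xi(x)^A\rho(x))^q\big\rangle\ls\int_0^1s^{q-1}\theta(ts)\,ds.
\end{equation}
\end{lem}

\begin{proof}
The edge boundary of a non-empty subset of $U$ contains two edges of $Q_{\xi(x)}(x)$ in each direction. It therefore contains an edge with conductance at least $\mu(x)$. So each $y\in U$ is joined to $\partial U$ by a path of at most $|U|$ such edges. Since $G_U(y,y)$ is the effective resistance from $y$ to $\partial U$, we get $G_U(y,z)\le G_U(y,y)\le|U|/\mu(x)$.

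If $\xi(x)=n$ and $\mu(x)\le1/s$, then $Q_n(x)$ contains $2d$ edges, two in each direction, with conductances at most $1/s$. For a given choice of the edges this has probability $\theta(s)$. By Lemma~\ref{l.perc}(ii),
\[
\P[\xi(x)=n,\ \mu(x)\le1/s]\ls n^{2d^2}e^{-cn}\theta(s).
\]
Integrating the tail of $\rho(x)$ and summing over $n$ gives \eqref{e.trap}.
\end{proof}

The letter $\Y$ will denote a variable bounded by a sum of at most two terms $C\xi(x)^A\rho(x)$, each computed in $a$ or in some $a^e$. Such variables are tame. We will repeatedly use that
\begin{equation}\label{e.ind}
\1_{Q_{3\xi(x)}(x)}(y)\ls\xi(x)^{2d+3}m(x-y).
\end{equation}
If $x$ lies in a hole $U$, the inequality $L\cR(\cdot,y)\le\lambda\1_{\{y\}}$ implies that
\[
\cR(x,y)\le\max_{\partial U}\cR(\cdot,y)+\min(1,\lambda G_U(x,y)).
\]
Lemmas~\ref{l.green} and~\ref{l.trap}, with \eqref{e.km} and \eqref{e.ind}, thus give for all $x$ and $y$
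\begin{equation}\label{e.kernel}
\cR(x,y)\le\X k(x-y)+\Y m(x-y).
\end{equation}

The third lemma describes the effect of resampling an edge $e$. Primes refer to the environment $a^e$. A minus sign refers to the smaller of the environments $a$ and $a^e$, so that $\cC^-\subset\cC\cap\cC'$. We evaluate $\xi^-$ and $\rho^-$ at $\ue$. Let $U$ be the hole of $\cC^-$ containing an endpoint of $e$, or $U=\emptyset$ if there is none. Define
\[
O(h)=\lambda^{-\frac12}\osc_{\cC^-\cap Q_{\xi^-}(\ue)}\cR h,\qquad M(h)=\max_U|h|+\max_{\partial U}|\cR h|,
\]
with $M=0$ if $U=\emptyset$. Define $O'$ and $M'$ in the same way, with $\cR'$ in place of $\cR$.

\begin{lem}\label{l.pert}
Let $h_1$ be summable and $h_2$ bounded, or $h_1$ finitely supported and $h_2$ affine. Write $O=O(h_1)$, $M=M(h_1)$, $O'=O'(h_2)$ and $M'=M'(h_2)$. Then
\begin{gather}
|\nabla\cR h_1(e)|\le\sqrt\lambda\,O+\Y M,\label{e.grad}\\
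|(h_1,(\cR'-\cR)h_2)|\le\X\,(O+\sqrt\lambda M)(O'+\sqrt\lambda M')+\Y MM'.\label{e.pert}
\end{gather}
\end{lem}

\begin{proof}
Let $u=\cR h_1$ and $u'=\cR'h_2$. Write $u=\hat u+w$, where $w$ is supported in $U$ and $L\hat u=0$ in $U$. Decompose $u'=\hat u'+w'$ in the same way using $L'$. By the maximum principle, $|u|\le M$ on $U\cup\partial U$ and $|\nabla\hat u(e)|\le\sqrt\lambda\,O$. In $U$ we have $Lw=\lambda(h_1-u)$. Hence, by Lemma~\ref{l.trap},
\[
|Lw|\le2\lambda M\ \text{ in }U,\qquad|w|\le2|U|^2\rho^-M.
\]
This gives \eqref{e.grad}. The same bounds hold for the primed objects.

With $\Delta=a^e(e)-a(e)$, the resolvent identity reads
\[
(h_1,(\cR'-\cR)h_2)=-\lambda^{-1}\Delta\,\nabla u(e)\nabla u'(e).
\]
We expand the product into four terms. First, $|\Delta\nabla\hat u(e)\nabla\hat u'(e)|\le\lambda OO'$. Next, let $v$ be $L$-harmonic in $U$ and equal to $u'$ outside $U$. Then
\[
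\Delta\nabla w(e)\nabla\hat u'(e)=(w,(L'-L)\hat u')=-(w,L(\hat u'-v))=-(Lw,\hat u'-v).
\]
As $\hat u'-v$ is supported in $U$ and bounded by $\sqrt\lambda\,O'$, this is at most $2\lambda^{3/2}|U|MO'$ in absolute value. The term $\Delta\nabla\hat u(e)\nabla w'(e)$ is symmetric. Finally,
\[
|\Delta\nabla w(e)\nabla w'(e)|=|(w,L'w')-(Lw,w')|\le8\lambda|U|^3\rho^-MM'.\qedhere
\]
\end{proof}

Summing along open paths and using \eqref{e.ind}, Lemma~\ref{l.green} and \eqref{e.km}, we find that
\begin{gather}
O(h)\le\lambda^{-\frac12}\sum_b\X m(\ub-\ue)\1_{b\subset\cC}|\nabla\cR h(b)|,\label{e.O}\\
O(h)+\sqrt\lambda M(h)\le\sum_y\X k(\ue-y)\,(|h|+|\cR h|)(y),\label{e.OM}\\
M(h)\ls(\xi^-)^{2d+3}\sum_ym(\ue-y)\,(|h|+|\cR h|)(y).\label{e.M}
\end{gather}
The primed quantities satisfy the corresponding bounds.

We now set up the main estimate. Let $\alpha=\frac d4$ in case (a) and $\alpha=\beta=\frac d4+\frac12$ in case (b), and put $\Gamma=\alpha p$. We normalize $N\|g\|_\infty=1$, respectively $N\|f\|_\infty=1$, so that $|g|\ls1$. Suppose that $t=1/\lambda\ge1$ and $\sigma\in[\lambda,1]$ satisfy
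\begin{equation}\label{e.hyp}
\theta(s)\le\sigma^\Gamma(t/s)^{\beta p}\qquad(0<s\le t).
\end{equation}
No constant below depends on $t$, $\sigma$ or the datum.

Let $\kappa\ge0$. We say that a random variable $Z$ has \emph{order} $\kappa$ if
\[
\|Z\|_q\ls\sigma^{\min(\kappa,\Gamma/q)}\qquad\text{for every }q\ge p.
\]
It has \emph{weak order} $\kappa$ if $\|Z\|_q\ls\sigma^{\min(\kappa,\Gamma/q')}$ whenever $q'>q\ge p$. Order zero means tame. Both notions are preserved by bounded factors, and by sums with deterministic summable coefficients. They obey the following rules.
\begin{itemize}
\item[(R1)] If $Z_1,Z_2$ have orders $\kappa_1,\kappa_2>0$, then $Z_1Z_2$ has order $\kappa_1+\kappa_2$.
\item[(R2)] If $Z_1,Z_2$ have weak orders $\kappa_1,\kappa_2\ge0$, then $Z_1Z_2$ has weak order $\kappa_1+\kappa_2$.
\item[(R3)] If $Z$ has weak order $\kappa$ and $\eps>0$, then $\lambda^\eps Z$ has order $\kappa+\eps$.
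\end{itemize}
The first two follow from H\"older's inequality with exponents $q(\kappa_1+\kappa_2)/\kappa_i$. When $\kappa_2=0$, use instead an exponent slightly above $q$ for $Z_1$. For the third, use $\lambda\le\sigma$ and choose $q'$ with $\Gamma/q'+\eps\ge\Gamma/q$.

By \eqref{e.trap} and \eqref{e.hyp}, we have $\|\Y\|_q\ls\sigma^{\Gamma/q}$ for $q>\beta p$. Using the exponent $\frac43\beta p$ for all smaller $q$, we see that
\begin{equation}\label{e.Y}
\Y\text{ has order }\kappa_0:=\frac{3\alpha}{4\beta}.
\end{equation}

Let $v_n=\cR^n\bar g$. This is the stationary extension of the bounded, centered variable $(1+t\cL)^{-n}g$, and $\|v_n(0)\|_q$ is non-increasing in $n$. By Stein's theorem \cite[Chapter~III]{St}, a symmetric Markov semigroup is bounded analytic on $L^q$ for $1<q<\infty$. In particular,
\begin{equation}\label{e.stein}
\sup_{s>0}\|(1+s\cL)^nP_s\|_{L^q\to L^q}<\infty,\qquad\text{and so}\qquad\|u_t\|_q\ls\|v_n(0)\|_q
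\end{equation}
for each fixed $n$.

\begin{lem}\label{l.step}
Let $\gamma=0$ in case \emph{(a)} and $\gamma\in[0,\frac12]$ in case \emph{(b)}. Assume \eqref{e.hyp} and
\begin{equation}\label{e.H}
\|\1_{b\subset\cC}\nabla v_j(b)\|_q\ls\sqrt\lambda\,\sigma^\gamma\qquad(j\ge1,\ b\in\B,\ q<2p).
\end{equation}
Then $u_t$ has order $\frac d4+\gamma$.
\end{lem}

\begin{proof}
\step1 Let $k_0=m$, and for $i\ge1$ let $k_i$ be the $i$-fold convolution of $k$. By \eqref{e.km} and Young's inequality, there exists $\eps=\eps(d,p,\beta)\in(0,\kappa_0]$ such that for $q\ge p$,
\begin{equation}\label{e.young}
\|k_i\|_{\ell^{q\wedge2}}\ls\lambda^\eps\quad(i\ge1),\qquad\|k_i\|_{\ell^2}\ls\lambda^{\frac d4}\quad(i\ge d).
\end{equation}
For the second bound, use $\|k_d\|_{\ell^2}\le\|k\|_{\ell^s}^d$ with $1-\frac1s=\frac1{2d}$.

Let $\pi_l=\cR^l\1_{\{0\}}$. Iterating \eqref{e.kernel} and using \eqref{e.km} and \eqref{e.Y}, we obtain
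\begin{equation}\label{e.pi}
\pi_l(x)\le\sum_{i=0}^lk_i(x)Z_{l,i}(x),
\end{equation}
where $Z_{l,i}(x)$ has weak order $(l-i)\kappa_0$. The variable $Z_{l,0}(x)$ involves no factor $\X$. It has order $l\kappa_0$, and it is bounded if $l=0$.

\step2 Fix $n\ge1$ and resample an edge $e$. Telescoping gives
\begin{equation}\label{e.tele}
v_n'(0)-v_n(0)=(\pi_n,\bar g'-\bar g)+\sum_{j=1}^n\big(\pi_{n-j},(\cR'-\cR)v_{j-1}'\big).
\end{equation}
Consider the $j$-th term of the sum. Let $l=n-j$, and suppose that $v_{j-1}$ has order $\kappa\ge0$. Then $v_{j-1}'$ and $v_j'$ have order $\kappa$ and are bounded. We apply \eqref{e.pert}, using \eqref{e.OM} in its first term and \eqref{e.M} in its second, where the powers of $\xi^-$ are absorbed into $\Y$. Inserting \eqref{e.pi} for $\pi_l$ and $\pi_{l+1}$, we bound the $j$-th term by
\begin{equation}\label{e.term}
\sum_{i=0}^{l+2}k_i(\ue)Z_i,
\end{equation}
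where the variables $Z_i=Z_i(e,j)$ have the following properties.
\begin{itemize}
\item[(1)] $Z_0$ has order $\kappa+(l+1)\kappa_0$. Indeed, it comes only from $\Y MM'$ and involves no factor $\X$, so that (R1) applies.
\item[(2)] For $i\ge1$, $Z_i$ has weak order $\kappa+(l-i)_+\kappa_0$, by (R2).
\item[(3)] For all $i$ and $q<2p$, we have $\|Z_i\|_q\ls\sigma^\gamma$.
\end{itemize}
Property (3) needs a proof only in case (b). If we keep the factor $O'+\sqrt\lambda M'$ unexpanded, then $Z_i\le\X(O'+\sqrt\lambda M')+\X\Y$. For $q<2p$, we have $\|O'\|_q\ls\sigma^\gamma$ by \eqref{e.O} and \eqref{e.H}. Also $\sqrt\lambda M'\ls\sigma^{1/2}$. Finally $\|\Y\|_{2p}\ls\sigma^{1/2}$ by \eqref{e.Y}, because $\kappa_0=\frac34$ and $\alpha\ge1$. H\"older's inequality gives (3).

We turn to the first term of \eqref{e.tele}. In case (a), the difference $\bar g'-\bar g$ is bounded by $2/N$ and supported on at most $N$ points, at fixed positions relative to $e$. So this term is at most twice an average of translates of $\pi_n$. In case (b), we view $\bar f$ as a function on edges, so that $\bar g=\nabla^*\bar f$. After summation by parts, the term is bounded by a constant times an average of translates of $|\nabla\pi_n|$, which we estimate by \eqref{e.grad} with $h_1=\pi_{n-1}$. In both cases we obtain an average of translates of expressions \eqref{e.term} that satisfy (1)--(3) with $l=n-1$ and $\kappa=0$. This term can therefore be treated as the term $j=1$.

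\step3 Let $q\ge p$. We apply Lemma~\ref{l.ES}, putting the terms with $i\ge d$ in $A_e$ and the others in $B_e$. By \eqref{e.young},
\[
\|v_n(0)\|_q\ls\sup_{e,j}\Big(\|Z_0\|_q+\lambda^\eps\sum_{1\le i<d}\|Z_i\|_q+\lambda^{\frac d4}\sum_{i\ge d}\|Z_i\|_{q\vee2}\Big).
\]
The last sum, with its prefactor, is at most $C\sigma^{\min(d/4+\gamma,\,\Gamma/q)}$. This is clear if $\gamma=0$. In case (b) it follows from (3) if $q<2p$, and from $\Gamma/q\le\alpha/2\le d/4$ if $q\ge2p$. By (1), (2) and (R3), the other terms have order $\kappa+\eps+(n-j-d)_+\kappa_0$, where $\kappa$ is any order of $v_{j-1}$.

Suppose that $v_{n_0}$ has order $\kappa$, and take $n=n_0+d+\lceil\alpha/\kappa_0\rceil$. If $j>n_0$, then $v_{j-1}$ has order $\kappa$. If $j\le n_0$, then $(n-j-d)\kappa_0\ge\alpha\ge\frac d4+\gamma$. Hence $v_n$ has order $\min(\kappa+\eps,\frac d4+\gamma)$. Starting from $v_0$, which has order zero, we reach the order $\frac d4+\gamma$ in a bounded number of steps. We conclude by \eqref{e.stein}.
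\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
By Lemma~\ref{l.green} and H\"older's inequality, every $h\in L^{q'}(\Omega)$ satisfies
\begin{equation}\label{e.gradR}
\|\1_{b\subset\cC}\nabla\cR\bar h(b)\|_q\ls\sqrt\lambda\,\|h\|_{q'}\qquad(q'>q\ge1).
\end{equation}
In particular, \eqref{e.H} always holds with $\gamma=0$.

For part (a), take $\sigma=\max(t^{-1},\Theta_\beta(t)^{1/\alpha})$. Then \eqref{e.hyp} holds, and Lemma~\ref{l.step} gives $\|u_t\|_p\ls\sigma^\alpha$, as required.

For part (b), fix $t_0\ge1$ and let $K=t_0\Theta_\alpha(t_0)^{1/\alpha}\in[1,t_0]$. Then $\theta(s)\le(K/s)^\Gamma$ for $s\le t_0$. So \eqref{e.hyp} holds with $\sigma=K/t$ for every $t\in[K,t_0]$. It remains to prove \eqref{e.H} with $\gamma=\frac12$.

Writing $P_s=(1+s\cL)^{-1}(1+s\cL)P_{s/2}P_{s/2}$ and using \eqref{e.gradR} with $\lambda=1/s$ and \eqref{e.stein}, we get
\[
\|\1_{b\subset\cC}\nabla\overline{P_sh}(b)\|_q\ls s^{-\frac12}\|P_{s/2}h\|_{q'}
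\]
for $s\ge1$. The same bound is trivial for $s<1$. Now $(1+t\cL)^{-1}=\lambda\int_0^\infty e^{-\lambda s}P_s\,ds$ is a contraction that commutes with $P_s$, and $s\mapsto\|u_s\|_{q'}$ is non-increasing. Hence, for every $j\ge1$,
\begin{equation}\label{e.boot}
\lambda^{-\frac12}\|\1_{b\subset\cC}\nabla v_j(b)\|_q\ls t^{-\frac12}\int_0^ts^{-\frac12}\|u_s\|_{q'}\,ds.
\end{equation}
Given $q<2p$, choose $q'\in(q\vee p,2p)$, so that $\Gamma/q'>\frac12$. If \eqref{e.H} holds with some $\gamma$ for all $t\in[K,t_0]$, then Lemma~\ref{l.step} gives
\[
\|u_s\|_{q'}\ls\min(1,K/s)^\nu\quad(s\le t_0),\qquad\nu=\min\big(\tfrac d4+\gamma,\tfrac\Gamma{q'}\big).
\]
For $\gamma=0$ we have $\nu\ge\frac14$, and \eqref{e.boot} yields \eqref{e.H} with $\gamma=\frac14$. For $\gamma=\frac14$ we have $\nu>\frac12$. The integral in \eqref{e.boot} is then at most $C\sqrt K$, which yields \eqref{e.H} with $\gamma=\frac12$. A last application of Lemma~\ref{l.step} gives $\|u_{t_0}\|_p\ls(K/t_0)^\alpha=\Theta_\alpha(t_0)$.
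\end{proof}

\section{Proof of Theorem \ref{t.corr}}\label{s.corr}

Let $h(x)=x\cdot e_i$, so that $\bar\phi_\lambda=\cR h-h$. We have $\cR1=1$ and $\sum_y|y|k(y)\ls T$. Therefore \eqref{e.kernel} and Lemma~\ref{l.green} give
\begin{equation}\label{e.apriori}
|\cR h(x)-h(x)|\le\X T,\qquad\1_{b\subset\cC}|\nabla\cR h(b)|\le\X.
\end{equation}
Enumerate $\Z^d$ by non-decreasing norm, and let $x_*$ be the first point of $\cC$. Then $|x_*|\le\xi(0)$. We first estimate the fluctuations of $F=\cR h(x_*)$.

Resample an edge $e$, and use the notation of Lemma~\ref{l.pert}. The point $x_*^-$ is either $x_*$ or $x_*'$, and
\[
F'-F=(\cR'-\cR)h(x_*^-)+\big[\cR'h(x_*')-\cR'h(x_*^-)\big]+\big[\cR h(x_*^-)-\cR h(x_*)\big].
\]
To the first term we apply \eqref{e.pert}, with $h_1=\1_{\{x_*^-\}}$ and $h_2=h-h(\ue)$. The function $h_1$ vanishes on $U$ and satisfies $h_1\le\X m$, and $\partial U\subset\cC$. Lemma~\ref{l.green} thus gives $O+M\le\X k(\ue)$. By \eqref{e.apriori} and \eqref{e.O}, we have $O'+M'\le\X T$. So the first term is bounded by $\X Tk(\ue)$.

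The two brackets vanish unless $x_*\ne x_*'$. In that case, one of these points is connected to infinity only through $e$, and so lies in $U$. This forces $|\ue|\le\max(\xi(0),\xi'(0))+\xi^-$. Moreover, the two points are joined by an open path in the larger environment, within a box of tame size. By \eqref{e.apriori}, the brackets are bounded by $\X m(\ue)\le\X Tk(\ue)$. Lemma~\ref{l.ES} now gives, for $q\ge2$,
\begin{equation}\label{e.fluct}
\|F-\langle F\rangle\|_q\ls T\|k\|_{\ell^2}\asymp\begin{cases}\log^{1/2}(2/\lambda)&\text{if }d=2,\\1&\text{if }d\ge3.\end{cases}
\end{equation}

It remains to compare $F$ with $\phi_\lambda=\cR h(0)$. Let $U_0$ be the hole containing $0$, or $U_0=\emptyset$ if $0\in\cC$. Let $\psi$ solve $(\lambda+L)\psi=0$ in $U_0$ with $\psi=1$ outside $U_0$, so that $0\le\psi\le1$. The function $w=\cR h-F\psi$ satisfies $(\lambda+L)w=\lambda h$ in $U_0$, and $|w|\le\X$ on $\partial U_0$ by \eqref{e.apriori}. The maximum principle gives
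\[
|\phi_\lambda-F\psi(0)|\le\X,
\]
and the left side vanishes if $0\in\cC$. Since $\langle\phi_\lambda\rangle=0$ and $\langle\psi(0)\rangle\ge\P[0\in\cC]>0$, it follows that $|\langle F\rangle|\ls1+\|F-\langle F\rangle\|_1$. With \eqref{e.fluct}, this proves the bound on $\phi_\lambda$. For $d\ge3$, any weak limit point of $\phi_\lambda$ in $L^2$ as $\lambda\to0$ solves the corrector equation and lies in every $L^q$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{l.perc}]
We use a standard block argument. Partition $\Z^d$ into blocks of side $\ell_0$. Two blocks are $*$-adjacent if they are at distance one. Call a block \emph{good} if its union with the $*$-adjacent blocks is connected by the open edges that this union contains. This is the case if all edges of the union parallel to $e_1$ are open, and any two neighboring lines in that direction are joined by an open edge. So a block is bad with probability at most
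\[
(3\ell_0)^d\,\P[a(e_1)<\eta]+(3\ell_0)^{d-1}\sum_{i\ge2}\P[a(e_i)<\eta]^{3\ell_0}.
\]
Choose $\eta_0>0$ with $\P[a(e_i)<\eta_0]<1$ for all $i$, then $\ell_0$ large, then $\eta\le\eta_0$ small. This makes the bound as small as we wish.

Let $E_n(x)$ be the event that some open cluster of $Q_{3n}(x)$ meets every connected subset of $Q_{2n}(x)$ with diameter at least $n/4$. We claim that
\begin{equation}\label{e.En}
\P\big[E_n(x)^c\,\big|\,(a(e))_{e\in B}\big]\le Ce^{-cn}.
\end{equation}
A self-avoiding $*$-path of $l$ blocks contains at least $5^{-d}l-C$ blocks whose states are independent of each other and of the edges in $B$. Counting paths, we find that outside an event of conditional probability $Ce^{-cn}$, every $*$-cluster of bad blocks meeting $Q_{2n}(x)$ has diameter at most $n/100$.

Fill each such cluster by adding the blocks that it separates from infinity. The maximal filled clusters are pairwise non-adjacent. The exterior boundary of a finite $*$-connected set is $*$-connected \cite{Ti}, and here it consists of good blocks. By making detours along these boundaries, we can join any two blocks that meet $Q_{2n}(x)$ and lie outside the filled clusters by a $*$-path of good blocks in $Q_{5n/2}(x)$. For $n$ large, all these blocks therefore lie in one open cluster of $Q_{3n}(x)$. Every connected subset of $Q_{2n}(x)$ with diameter at least $n/4$ meets one of them. This proves \eqref{e.En}.

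Let $\xi(x)$ be the smallest power of two $n\ge16$ such that $E_{2^jn}(x)$ holds for all $j\ge0$. Then (ii) follows from \eqref{e.En}. For dyadic $n\ge\xi(x)$, the cluster $\cC_n$ given by $E_n(x)$ has diameter at least $n/2$, so it meets $\cC_{2n}$. All the $\cC_n$ thus lie in one infinite cluster $\cC$. This cluster is unique, since every infinite cluster meets $\cC_n$ for large $n$. A point of $\cC\cap Q_n(x)$ is the start of an open path of diameter $n$ in $Q_{2n}(x)$, so it belongs to $\cC_n$. A hole meeting $Q_1(x)$ avoids $\cC_{\xi(x)}$, so its diameter is less than $\xi(x)/4$. This proves (i).

For (iii), let $A=2d(d+1)$ and note that $\xi(x)^A\le C+\sum_n(2n)^A\1_{E_n(x)^c}$, the sum being over dyadic $n$. The centered variables $Z_n(x)=\1_{E_n(x)^c}-\P[E_n(x)^c]$ can be split into $O(n^d)$ classes, each made of independent variables. By \eqref{e.En} and the Marcinkiewicz--Zygmund inequality,
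\[
\Big\|\fint_{Q_r}Z_n\Big\|_q\ls\min\big(e^{-cn/q},(n/r)^{d/2}\big)\le e^{-cn/(2q)}(n/r)^{d/4}.
\]
Summing over $n$, we find $C_1$, independent of $q$, such that $\P[\fint_{Q_r}\xi^A>C_1]\ls r^{-q/2}$ for every $q\ge2$. A union bound over the integers $r$ gives a tame radius beyond which $\fint_{Q_r}\xi^A\le C_1$. Beyond this radius, also $\max_{Q_r}\xi\ls r^{d/A}\le r^{1/6}$. Increasing the radius by a constant completes the proof.
\end{proof}

\end{document}
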